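# Uniqueness and finiteness of the dispersion coefficient for undercompressive waves of a non-local KdV–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Cuesta and Diez-Izagirre proved that the cubic KdV–Burgers equation with fractional diffusion of order $1+\alpha$ has an undercompressive wave with prescribed end states for some dispersion coefficient $\tau$. They left the uniqueness of $\tau$ open. We prove uniqueness for all end states when $\alpha$ is close to $1$, and for every $\alpha\in(0,1)$ when the end states are nearly opposite. For all parameters, we prove that there are only finitely many such $\tau$ and that every undercompressive profile overshoots its end state. We also prove the conjecture that classical profiles are monotone for small $\tau$.

## 1. Introduction and results

Let $0<\alpha<1$ and $\tau>0$, and consider
$$\partial_t\mathsf u+\partial_x\mathsf u^3=\partial_xD\mathsf u+\tau\partial_x^3\mathsf u,\qquad Dg(x)=\frac1{\Gamma(1-\alpha)}\int_{-\infty}^x\frac{g'(y)}{(x-y)^\alpha}\,dy .$$
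A travelling wave $\phi(\xi)$, $\xi=x-ct$, with speed $c=\phi_-^2+\phi_-\phi_++\phi_+^2$ satisfies
$$\tau\phi''+D\phi=(\phi-\phi_-)(\phi-\phi_c)(\phi-\phi_+),\qquad \phi(-\infty)=\phi_-, \tag{1.1}$$
where $\phi_c=-\phi_--\phi_+$. Call $(\phi_-,\phi_+)$ *admissible* if $\phi_+<\phi_c<\phi_-$ and $\phi_-+\phi_+>0$. Equivalently,
$$b:=\phi_--\phi_+>0,\qquad \delta:=\frac{3(\phi_-+\phi_+)}{\phi_--\phi_+}\in(0,1).$$
Up to translation, exactly one solution of (1.1) leaves $\phi_-$ downwards. Following [1], let $\Sigma_c$, $\Sigma_+$ and $\Sigma_u$ be the sets of $\tau$ for which this solution tends to $\phi_c$ (a classical wave), tends to $\phi_+$ (an undercompressive wave), or blows up.

### Previous results

For $\alpha=1$, Jacobs, McKinney and Shearer [5] showed that an undercompressive wave exists exactly when $\phi_-+\phi_+=\sqrt2/(3\sqrt\tau)$. Its profile is explicit and monotone.

For $\alpha<1$, the best previous result is [1, Theorem 1.1]: $\Sigma_+\neq\emptyset$ for every admissible pair. That paper states the uniqueness of $\tau$ as an open question and gives no bound on the cardinality of $\Sigma_+$. Classical waves for the quadratic flux were constructed in [2, 3]. Their monotonicity for small $\tau$ was conjectured in [2] and is recorded as open in [1].

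Kitamachi and Ishii [6] recently proved existence, uniqueness and monotonicity for the bistable profile equation in which $\phi''$ and $D\phi$ have *opposite* signs. They also obtained an analogue of (1.2) below near the balanced case. Their uniqueness proof uses a maximum principle, which (1.1) lacks.

### New results

Put
$$Q_\alpha=\frac{\sin(\pi\alpha/2)\,\Gamma(2+\alpha)\,\zeta(1+\alpha)}{\pi\,(2\sqrt2\,\pi)^{\alpha}},\qquad 0<\alpha\le1 .$$

**Theorem A (uniqueness).** *For every $\alpha_1\in(0,1)$ there is $\eta>0$ with the following property. If $\alpha\in[\alpha_1,1)$, the pair $(\phi_-,\phi_+)$ is admissible, and $(1-\alpha)\delta<\eta$, then there is $\tau_*=\tau_*(\phi_-,\phi_+)$ such that*
$$\Sigma_c=(0,\tau_*),\qquad \Sigma_+=\{\tau_*\},\qquad \Sigma_u=(\tau_*,\infty).$$
*In this range $\tau_*$ is continuous and strictly decreasing in $\phi_+$. As $(1-\alpha)\delta\to0$ with $\alpha\ge\alpha_1$,*
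$$\phi_-+\phi_+=(4Q_\alpha+o(1))\,b^{\alpha-1}\tau_*^{-\alpha/2}. \tag{1.2}$$

In particular, there is $\alpha_0<1$ such that, for $\alpha\in(\alpha_0,1)$, $\tau$ is unique for **all** admissible end states. This includes states arbitrarily close to the sonic case $\phi_+=\phi_c$. Since $4Q_1=\sqrt2/3$, formula (1.2) agrees with [5].

**Theorem B (all parameters).** *Let $\alpha\in(0,1)$ and let $(\phi_-,\phi_+)$ be admissible.*

1. *$\Sigma_+$ is non-empty and finite. Every $\tau\in\Sigma_c\cup\Sigma_+$ satisfies $\tau^{\alpha/2}<3b^{\alpha-1}/(\phi_-+\phi_+)$.*
2. *Every undercompressive profile satisfies*
$$\phi(\xi)-\phi_+\sim-\frac{\phi_--\phi_+}{\Gamma(1-\alpha)(3\phi_+^2-c)}\,\xi^{-\alpha}\qquad(\xi\to\infty).$$
*It therefore approaches $\phi_+$ from below and is not monotone.*
3. *For all small $\tau$, the profile is classical and $\phi'<0$ on $\mathbb R$. The same holds for the quadratic flux.*

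**Corollary C (kinetic function).** *Fix $\alpha\in(0,1)$ and put $s=\tau\phi_-^{4/\alpha-2}$. There is $s_0>0$ such that, for $s>s_0$, exactly one admissible $\phi_+$ is joined to $\phi_-$ by an undercompressive wave. If $\alpha>\alpha_0$, one can choose $s_0$ so that there is no such $\phi_+$ for $s\le s_0$.*

The constant $\eta$ comes from a compactness argument and is not explicit. Outside the range of Theorem A we prove finiteness, but not uniqueness.

The shooting framework and the three alternatives come from [1], and the use of a Lyapunov functional comes from [2]. We reprove these facts with the uniformity that we need. The main new ingredient is a comparison of two waves in Section 7. We compare their speeds at equal heights along the front. In the tail we rescale one wave in both amplitude and length.

## 2. The orbit leaving the left state

Set
$$\phi=\phi_--bu,\qquad x=b\xi/\sqrt\tau,\qquad a=\tfrac{1+\delta}2,\qquad \varepsilon=b^{\alpha-2}\tau^{-\alpha/2}.$$
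Then (1.1) becomes
$$u''+\varepsilon Du=f(u):=u(u-a)(u-1),\qquad u(-\infty)=0. \tag{2.1}$$
Let $F(u)=\int_0^uf$, so that $F(1)=\delta/12$. With $\kappa=\varepsilon^{-2/(2-\alpha)}$ and $t=x/\sqrt\kappa$, the equation reads
$$u_{tt}+Du=\kappa f(u), \tag{2.2}$$
where $D$ now acts in $t$.

Let $K(s)=s^{-\alpha}/\Gamma(1-\alpha)$ and $k=-K'$. Then
$$Dw(x)=\int_0^\infty K(s)w'(x-s)\,ds=\int_0^\infty\big(w(x)-w(x-s)\big)k(s)\,ds .$$
Direct computation gives
$$\int_0^1K\ge1,\quad K(1)\le\min\{1,2(1-\alpha)\},\quad \int_0^1sk=\frac{\alpha}{\Gamma(2-\alpha)}\le1,\quad\int_0^1s^2k\le\alpha(1-\alpha). \tag{2.3}$$
In particular $|Dw(x)|\le\sup|w'|+2\sup|w|$, with suprema over $(-\infty,x]$.

**Lemma 1.** *Let $V>0$ and $L=\partial^2+\varepsilon D-V$. Let $\lambda$ be the positive zero of $\Lambda(z)=z^2+\varepsilon z^\alpha-V$. Then $L:C_b^2(\mathbb R)\to C_b(\mathbb R)$ is inverted by convolution with a function $Y\in L^1$ that depends analytically on $\varepsilon$. Moreover,*
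$$\int Y=-\frac1V,\qquad \lim_{x\to\infty}xY(x)=0,\qquad Y(x)=-\frac{e^{\lambda x}}{\Lambda'(\lambda)}\quad(x\le0).$$

*Proof.* Taking imaginary parts shows that $\lambda$ is the only zero of $\Lambda$ in $\operatorname{Re}z\ge0$. Let $Y_0=-e^{-\sqrt V|x|}/(2\sqrt V)$. Then $DY_0\in L^1$ and
$$Lw=(\partial^2-V)(w+\varepsilon DY_0*w).$$
Since $\Lambda(i\xi)\neq0$ for real $\xi$, Wiener's lemma inverts the second factor, analytically in $\varepsilon$. This gives $Y$, with Fourier transform $1/\Lambda(i\xi)$.

The derivative of this transform is integrable, so $xY(x)\to0$. For $x\le0$, close the inversion contour in the right half-plane. ∎

**Lemma 2.** *Up to translation, (2.1) has exactly two non-constant maximal solutions with $u'$ bounded near $-\infty$. They satisfy $u^\pm\sim\pm e^{\lambda x}$, where $\lambda^2+\varepsilon\lambda^\alpha=a$. On each closed half-line of existence they depend, in $C_b^2$, continuously on $(a,\varepsilon)$ and analytically on $\varepsilon$.*

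*Proof.* Take $V=a$ and $N(u)=f(u)-au$. Substitute $u=\sum_{j\ge1}\gamma_je^{j\lambda x}$ with $\gamma_1=\pm1$. For $j\ge 2$, $\Lambda(j\lambda)\gamma_j$ must equal the $j$-th coefficient of $N(u)$, which involves only $\gamma_1,\dots,\gamma_{j-1}$. The numbers $|\Lambda(j\lambda)|$, $j\ge2$, are bounded below, locally uniformly for complex $\varepsilon$ near the positive axis. By majorants, the series converges near $-\infty$.

Further continuation is a Volterra equation for $(u,u')$ with locally integrable kernel. The contraction principle gives its unique solvability and the stated dependence.

Now let $u$ be any solution, translated so that it is small on $(-\infty,0]$. Apply Lemma 1 to a $C_b^2$ extension of $u|_{(-\infty,0]}$. For $x\le0$, the integral over $y>0$ is a multiple of $e^{\lambda x}$. Hence
$$u(x)=u(0)e^{\lambda x}+\int_{-\infty}^0\big[Y(x-y)-e^{\lambda x}Y(-y)\big]N(u(y))\,dy .$$
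Since $N'(0)=0$, small solutions are determined by $u(0)$. So $u$ is zero or a translate of $u^\pm$. ∎

Define
$$M[u]=\frac12\int_0^\infty\big(u(x)-u(x-s)\big)^2k(s)\,ds,\qquad J[u]=\frac12\int_0^\infty\big(u(x)-u(x-s)\big)^2|k'(s)|\,ds .$$
Here $M$ is the classical history energy of viscoelasticity. Integration by parts in $s$ gives $M'=u'Du-J$. Hence
$$E:=\tfrac12u'^2-F(u)+\varepsilon M\quad\text{satisfies}\quad E'=-\varepsilon J,\quad E(-\infty)=0. \tag{2.4}$$
Thus $E<0$ along $u^\pm$, so neither solution vanishes. Only $u^+$ can tend to $a$ or $1$. We call it *the orbit* and denote it by $u$ or $u_\varepsilon$.

**Lemma 3.** *The orbit tends to $a$, tends to $1$, or blows up to $+\infty$ at a finite point. Let $\mathcal C,\mathcal H,\mathcal U$ be the corresponding sets of $\varepsilon$. The first and third alternatives are open in $(a,\varepsilon)$. Bounded orbits with $\varepsilon\le\bar\varepsilon$ obey a $C_b^3$ bound depending only on $\bar\varepsilon$. If $\varepsilon\in\mathcal H$, then*
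$$E\ge-F(1),\qquad\varepsilon\int_{\mathbb R}J=F(1),\qquad\sup u>1. \tag{2.5}$$

*Proof.* By (2.4), $u'^2\le2F(u)$, so the orbit continues as long as it is bounded. Suppose that $u(x)=A\ge1$ is the maximum of $u$ on $(-\infty,x]$. Then $|u'|\le A^2$ on that half-line, and $|Du(x)|\le3A^2$. Hence $u''(x)\ge A^3/2$ if $A\ge A_0(\bar\varepsilon)$. An orbit that reaches $A_0$ therefore keeps increasing and blows up. Exceeding $A_0$ is an open condition.

Otherwise $0<u<A_0$, and the equation gives the $C^3_b$ bound. Also $\int J<\infty$. By Fatou's lemma, every limit $w$ of translates $u(\cdot+x_n)$ with $x_n\to\infty$ has $J[w]=0$. So $w$ is a constant solution. Hence $u$ tends to a zero $u_\infty$ of $f$, and $E\to-F(u_\infty)$. As this limit is negative, $u_\infty\in\{a,1\}$.

If $u\to a$, then $E<-F(1)$ and $u<1$ at some point. These inequalities persist for nearby parameters. They prevent $u$ from reaching $1$ later, and from tending to $1$. So this alternative is open.

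If $u\to1$, the first two claims in (2.5) follow from (2.4). Moreover,
$$\int_{-\infty}^xf(u)=u'(x)+\varepsilon\int_0^\infty K(s)u(x-s)\,ds\longrightarrow\infty .$$
This is impossible if $u\le1$, because then $f(u)\le0$ eventually. ∎

From now on, *wave* means an orbit tending to $1$. The *first run* of an orbit is the maximal half-line on which $p:=u'>0$. There we may use $u$ as the independent variable, and
$$Du=\int_0^uK(T(v,u))\,dv,\qquad T(v,u)=\int_v^u\frac{dw}{p(w)},\qquad \frac{p^2}2=F(u)-\varepsilon\int_0^uDu\,dv. \tag{2.6}$$
Let $\rho(u)=2F(u)/u^2=a-\frac23(1+a)u+\frac12u^2$, and let $\bar\rho=\max\{a,\rho\}=\sup_{(0,u]}\rho$. If $p\le\nu u$ on $(-\infty,x]$, then $u(x-s)\ge u(x)e^{-\nu s}$, so $Du(x)\le\nu^\alpha u(x)$. On the first run we therefore have
$$\rho-\varepsilon\bar\rho^{\,\alpha/2}\le\frac{p^2}{u^2}\le\rho,\qquad\text{and}\qquad p\le u,\quad 0<Du\le u\quad\text{while }u\le1. \tag{2.7}$$

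**Lemma 4.** *If $\varepsilon\le\delta/9$, then $\varepsilon\in\mathcal U$.*

*Proof.* We have $\min\rho=\delta(2-a)/9>\varepsilon$. The lower bound in (2.7) is at least $\min\rho-\varepsilon$ where $\rho\le1$, and at least $1-\varepsilon$ elsewhere. So the first run never ends and $u$ is unbounded. ∎

## 3. Monotonicity for small dispersion

**Lemma 5.** *There is $\kappa_0>0$, independent of $a$ and locally uniform in $\alpha\in(0,1)$, such that $\kappa\le\kappa_0$ implies $u'>0$ and $u<a$ on $\mathbb R$.*

*Proof.* Let $\nu=2-\alpha$, and let $R$ have Laplace transform $(1+z^\nu)^{-1}$. Contour deformation gives the standard representation (see [4])
$$R(s)=\frac{\sin\nu\pi}{\pi}\int_0^\infty\frac{e^{-rs}r^\nu\,dr}{r^{2\nu}+2r^\nu\cos\nu\pi+1}-\frac2\nu\operatorname{Re}\big(z_0e^{z_0s}\big),\qquad z_0=e^{i\pi/\nu}.$$
Since $\operatorname{Re}z_0<0$, we have $|R(s)|\le C(1+s)^{-1-\nu}$. As $\nu>\alpha$, we can choose $\kappa_0$ with $\kappa_0|R|\le k/2$.

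Work with (2.2) and write $p=u_t$. For functions that decay exponentially at $-\infty$ together with their derivatives, $R*(w''+Dw)=Dw$. This follows by cutting off on the right and taking Laplace transforms. Hence
$$Du=\kappa R*f(u),\qquad Dp=\kappa R*(f'(u)p).$$
On $[0,a]$ we have $|f'|\le1$ and $0\le f(u)\le a-u$.

Suppose there is a first $t$ at which $p=0$ or $u=a$. In the first case,
$$\int_0^\infty p(t-s)k(s)\,ds=-Dp(t)\le\frac12\int_0^\infty p(t-s)k(s)\,ds .$$
In the second case,
$$\int_0^\infty\big(a-u(t-s)\big)k(s)\,ds=Du(t)\le\frac12\int_0^\infty\big(a-u(t-s)\big)k(s)\,ds .$$
In each case the integral is finite and positive, which is a contradiction. ∎

After dividing $\kappa_0$ by $\max_{[0,a]}|f'|$, the proofs of Lemmas 2 and 5 apply to any polynomial with $f(0)=f(a)=0$, $f'(0)>0$ and $f>0$ on $(0,a)$. The orbit is then increasing and bounded, so it tends to a zero of $f$, which must be $a$. This covers the quadratic flux and proves Theorem B(3).

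The sets $\mathcal U$ and $\mathcal C$ are disjoint and open. They contain all small and all large $\varepsilon$, respectively. Hence $\mathcal H$ is a non-empty compact subset of $(0,\infty)$. Lemma 4 is the bound on $\tau$ in Theorem B(1).

## 4. Finiteness and the tail

Fix $\alpha$, $a$ and $\varepsilon_0\in\mathcal H$. Put $v_\varepsilon=u_\varepsilon-1$, $V=f'(1)$ and $N(v)=f(1+v)-Vv$. Let $L_\varepsilon$ and $Y_\varepsilon$ be as in Lemma 1.

**Step 1: nearby waves have uniformly small tails.** Let $0<r<1-a$. We claim that there is $X$ such that $|v_\varepsilon|\le r$ on $[X,\infty)$ for all $\varepsilon\in\mathcal H$ near $\varepsilon_0$.

Otherwise there are $\varepsilon_n\to\varepsilon_0$ in $\mathcal H$ and $x_n\to\infty$ with $|v_{\varepsilon_n}(x_n)|=r$. For fixed $X$,
$$\varepsilon_n\int_X^\infty J[u_{\varepsilon_n}]=E_{\varepsilon_n}(X)+F(1)\longrightarrow E_{\varepsilon_0}(X)+F(1).$$
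The right side tends to $0$ as $X\to\infty$. So a subsequence of $u_{\varepsilon_n}(\cdot+x_n)$ converges to a constant solution. Its value is $1\pm r$, which is not a zero of $f$. This proves the claim.

**Step 2: an analytic matching condition.** Let $\chi$ be a translate of a fixed smooth cut-off, equal to $1$ on $(-\infty,X]$ and to $0$ on $[X+1,\infty)$. For $w\in C_0[X,\infty)$ set
$$\Phi(w,\varepsilon)=\mathbf 1_{[X,\infty)}\big\{N(\chi v_\varepsilon+w)-L_\varepsilon(\chi v_\varepsilon)\big\},$$
and consider the equation
$$w=\big(Y_\varepsilon*\Phi(w,\varepsilon)\big)\big|_{[X,\infty)}. \tag{4.1}$$
We have $\|\Phi(0,\varepsilon_0)\|_\infty\to0$ as $X\to\infty$. Indeed, $v_{\varepsilon_0}$ and its first two derivatives tend to zero, and the history before $X/2$ contributes $O(X^{-\alpha})$ to $D$.

Choose $r$ small and then $X$ large. For $\varepsilon$ near $\varepsilon_0$, the right side of (4.1) is a contraction of the ball $\|w\|_\infty\le r$. Its fixed point $w_\varepsilon$ is analytic in $\varepsilon$, by Lemmas 1 and 2 and the implicit function theorem. Put $B(\varepsilon)=w_\varepsilon(X)$. By Lemma 1,
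$$Y_\varepsilon*\Phi(w_\varepsilon,\varepsilon)=B(\varepsilon)e^{\lambda(x-X)}\qquad(x\le X).$$

If $B(\varepsilon)=0$, extend $w_\varepsilon$ by zero. Then $1+\chi v_\varepsilon+w_\varepsilon$ solves (2.1), equals $u_\varepsilon$ for $x\le X$, and tends to $1$. So $\varepsilon\in\mathcal H$.

Conversely, let $\varepsilon\in\mathcal H$ be near $\varepsilon_0$. Then $(1-\chi)v_\varepsilon$ solves (4.1), and it lies in the ball by Step 1. So $B(\varepsilon)=0$.

Thus, near each of its points, $\mathcal H$ is the zero set of an analytic function. Its set of accumulation points is therefore open and closed in $(0,\infty)$. Since $\mathcal H$ is compact, that set is empty and $\mathcal H$ is finite. This proves Theorem B(1).

**Step 3: the tail.** Take $\varepsilon=\varepsilon_0$. Split the convolution with $Y$ at half the distance from $X$ to $x$, and use $Y\in L^1$ and $xY(x)\to0$. This gives two facts:

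- Convolution with $Y$ is bounded for the norm $\sup_{x\ge X}(1+x-X)^\alpha|w(x)|$, with a bound independent of $X$.
- If $\Phi$ is bounded, supported in $[X,\infty)$, and $x^\alpha\Phi\to A$, then $x^\alpha(Y*\Phi)\to-A/V$.

For $x>X+1$,
$$\Phi(0,\varepsilon)(x)=\varepsilon\int_{-\infty}^{X+1}(\chi v_\varepsilon)(y)\,k(x-y)\,dy\sim-\varepsilon K(x).$$
Also, $\Phi(w_\varepsilon,\varepsilon)-\Phi(0,\varepsilon)$ is $w_\varepsilon$ times a function of size $O(r)$. For small $r$, the Neumann series for (4.1) therefore converges in the weighted norm. Hence $w_\varepsilon=O(x^{-\alpha})$ and $N(w_\varepsilon)=O(x^{-2\alpha})$. The second fact now gives
$$u(x)-1\sim\varepsilon K(x)/f'(1).$$
Since $b^2f'(1)=3\phi_+^2-c$, this is Theorem B(2). ∎

## 5. A comparison lemma

Write $D_0y(t)=\int_0^tK(t-s)y'(s)\,ds$. As in the non-oscillation theory of delay equations, we obtain positivity from real characteristic roots.

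**Lemma 6.** *There is $\alpha_*<1$ with the following property. Let $y\in C^2[0,\infty)$ satisfy $y''+D_0y\ge V(t)y$, where $V$ is continuous and $y(0)\ge0$. Assume either*

- *(a) $V\ge1$ and $y'(0)\ge0$; or*
- *(b) $\alpha\ge\alpha_*$, $V\ge-\frac18$ and $y'(0)\ge-\frac18y(0)$.*

*Then $y\ge0$.*

*Proof.* Put $\mu=-K(1)$ in case (a) and $\mu=\frac18$ in case (b). Then $V+\mu\ge0$. With $k_1=k\mathbf 1_{(1,\infty)}$ and hats denoting Laplace transforms,
$$z^2+z^\alpha+\mu=P(z)-\hat k_1(z),\qquad P(z)=z^2+\int_0^1(1-e^{-zs})k(s)\,ds+K(1)+\mu .$$

The entire function $P$ has two real zeros $z_1<z_2$. In case (a), $P(0)=0$ and $P'(0)>0$. Also $P(-2)\ge4-2-\frac54>0$, by (2.3) and $e^{2s}-1\le2s+5s^2$ on $[0,1]$. In case (b), $P\to z^2+z+\frac18$ locally uniformly as $\alpha\to1$. So there are two zeros in $(-1,0)$ if $\alpha_*$ is close to $1$.

Taking the second divided difference of $P$ at $z,z_1,z_2$ gives
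$$P(z)=(z-z_1)(z-z_2)\big(1-\hat q(z)\big),\qquad q(t)=\mathbf 1_{t<1}\int_t^1k(s)\,\frac{e^{-z_1(s-t)}-e^{-z_2(s-t)}}{z_2-z_1}\,ds\ge0 .$$
Let $g(t)=(e^{z_2t}-e^{z_1t})/(z_2-z_1)$. The function with Laplace transform $(z^2+z^\alpha+\mu)^{-1}$ is
$$G=g*\sum_{j\ge0}(q+g*k_1)^{*j}.$$
Hence $G\ge0$ and $G'\ge z_1G$.

Variation of constants gives, for some $\psi\ge0$,
$$y=A+G*\big((V+\mu)y+\psi\big),\qquad A(t)=y(0)\Big(1-\mu\int_0^tG\Big)+y'(0)G(t).$$
By Volterra iteration it suffices to show that $A\ge0$. This is clear in case (a).

In case (b), $(z^2+z^\alpha+\mu)^{-1}$ has no singularity on $(0,\infty)$. The abscissa of convergence of the Laplace transform of a non-negative function is a singular point (Landau's theorem [7, Ch. II]). Hence $\int_0^\infty G=1/\mu$. Since $G'\ge-G$,
$$1-\mu\int_0^tG=\mu\int_t^\infty G\ge\mu G(t).$$
So $A\ge0$. ∎

## 6. The shape of waves when $(1-\alpha)\delta$ is small

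A *critical sequence* is a sequence of waves $u_n$, with parameters $(\alpha_n,a_n,\varepsilon_n)$, such that
$$\alpha_n\to\alpha_\infty\in(0,1],\qquad\delta_n\to\delta_\infty\in[0,1],\qquad(1-\alpha_\infty)\delta_\infty=0 .$$
Nothing is assumed about $\varepsilon_n$ or about the shape of $u_n$. Translate $u_n$ so that it first reaches $\frac1{10}$ at $x=0$. Put $\sigma_n=\varepsilon_nDu_n$. Let $U$ solve $U'=U(1-U)/\sqrt2$ with $U(0)=\frac1{10}$.

**Proposition 7.** *Every critical sequence has a subsequence with the following properties.*

1. *$12Q_{\alpha_n}\varepsilon_n/\delta_n\to1$ and $\varepsilon_n\to\varepsilon_\infty=\delta_\infty/\sqrt2$. Moreover, $u_n\to U$ in $C^2_{\rm loc}$, and $\sigma_n-\varepsilon_\infty u_n'\to0$ uniformly.*
2. *For each $l\in(\frac1{10},1)$ and large $n$, $u_n$ reaches $l$ in its first run and stays above $l$ afterwards. Also $u_n'\ge u_n/3$ for $x\le0$.*
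3. *There is $l_0<1$ such that, for large $n$, $2f_n(u_n)\le\sigma_n$ on the part of the first run where $l_0\le u_n\le1$. If $\delta_\infty>0$, the first run passes beyond $1$.*

*Proof.* **Step 1: a wave cannot approach $1$ slowly.** Let $u$ be a wave with $\alpha\ge\alpha_*$. Suppose that $u\le u(x_1)\le1$ on $(-\infty,x_1]$, and that $\kappa u(u-a)\ge-\frac18$ on $[x_1,\infty)$. We claim that
$$u'(x_1)>\frac{1-u(x_1)}{8\sqrt\kappa}. \tag{6.1}$$
Use (2.2), with $t=0$ at $x_1$, and put $y=1-u$. For $t>0$,
$$Dy-D_0y=-\int_{-\infty}^0\big(y(s)-y(0)\big)k(t-s)\,ds\le0 .$$
Hence $y''+D_0y\ge\kappa u(u-a)y$. If (6.1) failed, Lemma 6(b) would give $u\le1$ everywhere, contradicting (2.5).

**Step 2: the limit equation.** The sequence $\varepsilon_n$ is bounded. If $\alpha_\infty<1$, this follows from Lemma 5. If $\alpha_n\ge\alpha_*$ and $\kappa_n\le\frac12$, then Step 1 applies at all very negative $x_1$, where (6.1) is false. This covers $\alpha_\infty=1$.

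We may thus assume that $\varepsilon_n\to\varepsilon_\infty$. By Lemma 3, the $u_n$ are bounded in $C_b^3$. By (2.3) and Taylor's formula, as $\alpha\to1$,
$$Dw-w',\qquad J[w]-w'^2,\qquad M[w]$$
are $O(1-\alpha)$, uniformly on bounded subsets of $C_b^2$. When $\alpha_\infty=1$, interpret $D$ as $\partial$ and $J[w]$ as $w'^2$. With this convention, $D$ and $J$ pass to the limit along any $C^2_{\rm loc}$-convergent sequence of translates of $u_n$. Let $w$ be a limit of $u_n$ itself.

Suppose that $\delta_\infty=0$ and $\varepsilon_\infty>0$. Then $\int J[u_n]\to0$ by (2.5), so $w\equiv\frac1{10}$. This constant does not solve the limit equation. So $\delta_\infty=0$ forces $\varepsilon_\infty=0$. If $\delta_\infty>0$, then $\alpha_\infty=1$, and $\varepsilon_\infty>0$ by Lemma 4.

In both cases $\sigma_n-\varepsilon_\infty u_n'\to0$ and $\varepsilon_nM[u_n]\to0$ uniformly. So every limit $v$ of translates satisfies
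$$v''+\varepsilon_\infty v'=f_\infty(v),\qquad\mathcal E[v]:=\tfrac12v'^2-F_\infty(v)\in[-F_\infty(1),0], \tag{6.2}$$
and $\mathcal E[v]$ is the limit of the translated energies $E_n$.

**Step 3: the case $\delta_\infty>0$.** Here $\mathcal E[w]'=-\varepsilon_\infty w'^2$, so $w$ tends to zeros of $f_\infty$ at both ends. The normalisation gives $w(-\infty)=0$, and (6.2) gives $w(\infty)=1$. Near $-\infty$, $w$ lies on the unstable manifold of $0$, so $w'>0$ there.

If $w$ reached $1$, it would do so with $w'>0$ and would keep increasing. Thus $w<1$. At a first zero of $w'$ we would have $f_\infty(w)\le0$. Then $w\in[a_\infty,1)$ and $\mathcal E[w]<-F_\infty(1)$, which is impossible. Thus $w'>0$ on $\mathbb R$.

Suppose that $u_n$ returns to a fixed level $l\in(\frac1{10},1)$ at points $x_n$. Then $x_n\to\infty$. The function $E_n$ decreases to $-F_n(1)$, and $\mathcal E[w]\to-F_\infty(1)$. So a limit of $u_n(\cdot+x_n)$ has constant energy $-F_\infty(1)$, and is therefore the constant $l$. This forces $l=a_\infty<1$, although $F_\infty(a_\infty)>F_\infty(1)$. Hence there is no return for large $n$.

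Fix $l$ so close to $1$ that $\kappa_n(1-l)\le\frac18$ for large $n$. By the absence of returns, Step 1 applies at every running maximum of $u_n$ with value in $[l,1]$. In the limit, $w'\ge c_0(1-w)$ near $+\infty$ for some $c_0>0$. Consequently
$$I(x)=\exp\Big(\sqrt2\int_0^x(a_\infty-w)\Big)$$
is bounded on $\mathbb R$, even if $a_\infty=1$. For $\omega=w'-w(1-w)/\sqrt2$, equation (6.2) gives
$$(I\omega)'=\big(\delta_\infty/\sqrt2-\varepsilon_\infty\big)Iw'.$$
Integration over $\mathbb R$ yields $\varepsilon_\infty=\delta_\infty/\sqrt2$. Then $\omega=0$ and $w=U$. As $12Q_1=\sqrt2$, assertion 1 holds in this case.

**Step 4: the start of the first run.** In both cases,
$$\lim\big(a_n-\varepsilon_na_n^{\alpha_n/2}\big)\ge a_\infty-\delta_\infty/\sqrt2>0.29 .$$
For $u\le\frac1{10}$ we have $\rho(u)\ge a-\frac2{15}$. So (2.7) gives $u_n'\ge u_n/3$ for $x\le0$ and large $n$.

**Step 5: the case $\delta_\infty=0$.** Now (6.2) gives $\mathcal E[w]=0$, so $w=U$. The Fourier transform of $U'$ has modulus $\sqrt2\pi\xi/\sinh(\sqrt2\pi\xi)$. The identity $M'=U'DU-J$ and Plancherel's theorem give
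$$\int J[U]=\int U'DU=\frac{\sin(\pi\alpha_\infty/2)}\pi\int_0^\infty\xi^{\alpha_\infty-1}\Big(\frac{\sqrt2\pi\xi}{\sinh\sqrt2\pi\xi}\Big)^2d\xi=Q_{\alpha_\infty}.$$
Here we used $\int_0^\infty s^{1+\alpha}\sinh^{-2}s\,ds=2^{-\alpha}\Gamma(2+\alpha)\zeta(1+\alpha)$.

By (2.5), $u_n$ is not monotone. Let $u_n^*$ be its height at the end of the first run. Step 4 and $u_n\to U$ give $\liminf u_n^*\ge1$. By (2.6), $F_n(u_n^*)=O(\varepsilon_n)$, so $u_n^*\to1$. Since $1$ minimises $F_n$ on $[a_n,\infty)$, bounded convergence gives
$$\int J[u_n]=\frac{F_n(1)}{\varepsilon_n}\le\frac{F_n(u_n^*)}{\varepsilon_n}=\int_0^{u_n^*}Du_n\,du\longrightarrow Q_{\alpha_\infty}. \tag{6.3}$$
Fatou's lemma gives the reverse inequality in the limit. This proves assertion 1.

A return to a level $l$ at points $x_n\to\infty$ would produce a second limit $v$, with $v(0)=l$ and $\mathcal E[v]=0$. This $v$ is not constant. So
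$$\liminf\int J[u_n]\ge Q_{\alpha_\infty}+\int J[v]>Q_{\alpha_\infty},$$
contradicting (6.3). Assertion 2 is now proved in both cases.

**Step 6: assertion 3.** If $\delta_\infty=0$, then $f_n\le0$ on $[\frac34,1]$, while $\sigma_n>0$ on the first run.

Let $\delta_\infty>0$. By (6.1) near level $1$, and by convergence to $U$ at lower levels, the first run passes beyond $1$. For the same reasons, it satisfies $u_n'\ge c_0(1-u_n)$ at levels in $[\frac1{10},1]$, for some $c_0>0$. If $\frac12\le u_n(x)\le1$, then $u_n(x-1)>\frac1{10}$ by (2.7). Hence
$$\sigma_n(x)\ge\varepsilon_n\int_0^1K(s)u_n'(x-s)\,ds\ge\varepsilon_nc_0\big(1-u_n(x)\big).$$
Since $f_n(u)\le(1-u)^2$ on $[0,1]$, assertion 3 follows. ∎

## 7. Comparison of two waves

The second wave below may have a different speed. This produces the term $\ell u$.

**Proposition 8.** *Let $u_n$ be a critical sequence. Let $0<\tilde\varepsilon_n\le\varepsilon_n$ and $0\le\ell_n\to0$, with $\Delta_n:=\varepsilon_n-\tilde\varepsilon_n+\ell_n>0$. Suppose that $f_n(u)+\ell_nu$ has zeros $0<\tilde a_n<\tilde b_n$. Then the orbits $\tilde u_n$ of*
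$$\tilde u''+\tilde\varepsilon_nD\tilde u=f_n(\tilde u)+\ell_n\tilde u$$
*cannot all tend to $\tilde b_n$.*

*Proof.* Suppose that they do, and drop the index $n$. We have $\tilde b\le1$ and $(1-\tilde b)^2\le\ell$. The functions $\tilde u(x/\tilde b)/\tilde b$ form a critical sequence with the same $\alpha_\infty$ and $\delta_\infty$. Apply Proposition 7 to both sequences. Along a subsequence,
$$\Delta\to0,\qquad\varepsilon(1-\alpha)\to0,\qquad|D\tilde u|\le C_2 .$$
Moreover, for fixed $l$ near $1$ and large $n$, both $u$ and $\tilde u$ stay above $l$ after first reaching it.

We will fix $l\in(\max\{l_0,\frac9{10}\},1)$ close to $1$, and then take $n$ large. The positive constants $c_1,C_1,C_2$ depend on neither $l$ nor $n$. The constants $c_l,C_l$ may depend on $l$.

**Step 1: speeds at equal heights.** Regard the first-run speeds $p,\tilde p$ as functions of the height $u$. Put
$$Z=\tfrac12(\tilde p^2-p^2),\qquad\Theta=Z/p^2,\qquad\psi=\ell u+(\varepsilon-\tilde\varepsilon)Du .$$
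With both fractional derivatives evaluated at height $u$,
$$Z_u=\psi-\tilde\varepsilon(D\tilde u-Du),\qquad p^2\Theta_u=Z_u-2u''\Theta. \tag{7.1}$$
The growth rate of $\tilde u$ at $-\infty$ exceeds that of $u$, so $\Theta(0+)>0$.

Work on an initial interval of heights on which $\Theta>0$. Let $\bar\Theta(y,x)$ be the mean of $\Theta(u(\cdot))$ over $[y,x]$. Consider the travel times in (2.6) between the heights $u(y)$ and $u(x)$. Their ratio $\tilde T/T$ is the mean of $(1+2\Theta)^{-1/2}$ over $[y,x]$. Jensen's inequality gives
$$1\le K(\tilde T)/K(T)\le(1+2\bar\Theta)^{\alpha/2}\le1+\bar\Theta .$$
Therefore
$$0\le D\tilde u-Du\le\int_0^\infty K(s)\,u'(x-s)\,\bar\Theta(x-s,x)\,ds. \tag{7.2}$$

On $(0,l]$, Proposition 7 and (2.7) give $c_lu\le p\le u$. Since
$$Du\ge\int_0^1K(s)u'(x-s)\,ds,\qquad u(x-1)\ge u(x)/e,$$
we also have $c_lu\le Du\le u$, after decreasing $c_l$. On $(0,\frac1{10}]$ the same bound gives $Du\ge u/9$. Note that $\Delta\,Du\le\psi\le\Delta u$.

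By (7.1) and (7.2), $Z\le\Delta u^2/2$. Thus
$$\Theta\le C_l\Delta\ \text{ on }(0,l],\qquad\Theta\le C_1\Delta\ \text{ on }(0,l_0]. \tag{7.3}$$
Since $|u''|\le2u$, inserting (7.3) into (7.1) and (7.2) gives $d\Theta/dx\ge-C_l\Delta$. Hence $\bar\Theta(x-s,x)\le\Theta+C_l\Delta s$. Also $u'(x-s)\le u(x)e^{-c_ls}$, so
$$\int_0^\infty sK(s)u'(x-s)\,ds\le C_l(1-\alpha)u(x).$$
For large $n$ it follows that, at heights up to $l$,
$$Z_u\ge\psi-\sigma\Theta-C_l\,\varepsilon(1-\alpha)\Delta u\ge\frac\psi2-\frac\sigma{p^2}Z. \tag{7.4}$$

On $(0,\frac1{10}]$, (7.4) gives $Z_u\ge\Delta u/18-9Z/u$, so $Z\ge\Delta u^2/198$. On $[\frac1{10},l]$ we have, uniformly,
$$\frac\sigma{p^2}\to\frac{\delta_\infty}{u(1-u)},\qquad p\to\frac{u(1-u)}{\sqrt2}.$$
Integrating (7.4) shows that $\Theta$ stays positive on all of $(0,l]$, and that for large $n$
$$\Theta(l)\ge c_1\Delta\,(1-l)^{\delta_\infty-2}. \tag{7.5}$$

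**Step 2: the speed ratio is largest at the end.** Take $l$ so close to $1$ that $c_1/(1-l)>C_1$. By (7.3) and (7.5), the maximum of $\Theta$ on $(0,l]$ is attained in $(l_0,l]$.

Consider any first-run height $u\in[l_0,1]$ at which $\Theta$ equals its running maximum. There (7.2) gives $D\tilde u-Du\le\Theta\,Du$. Using $u''=f-\sigma$ and Proposition 7(3), we obtain
$$p^2\Theta_u\ge\psi+(\sigma-2f)\Theta>0 .$$
So $\Theta$ keeps increasing from that height on, as long as the first run lasts and $u\le1$.

Let $m$ minimise $f$ on $[l,\infty)$. Then $l\le m<1$ and $f(m)<0$. If $\delta_\infty=0$, then $m=l$ for large $n$. In both cases $m$ is reached in the first run, by Proposition 7. Therefore
$$0<\Theta\le\Theta(m)\ \text{ on }(0,m],\qquad\Theta(m)\ge c_1\Delta(1-l)^{\delta_\infty-2}. \tag{7.6}$$

**Step 3: rescaling.** Put
$$\tilde\kappa=\begin{cases}\tilde\varepsilon^{-2/(2-\alpha)},&\delta_\infty>0,\\ \kappa,&\delta_\infty=0,\end{cases}\qquad\theta=\sqrt{\tilde\kappa/\kappa}\,\sqrt{1+2\Theta(m)}>1 .$$
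Write $u$ in the variable $t=x/\sqrt\kappa$, and $\tilde u$ in the variable $t=x/\sqrt{\tilde\kappa}$. Translate both so that they first reach $m$ at $t=0$. By (7.6), the ratio of their speeds is at most $\theta$ at heights below $m$, and equals $\theta$ at height $m$.

For $t\ge0$ the equations are
$$u''+D_0u=\kappa f(u)-h,\qquad\tilde u''+D_0\tilde u=\tilde\kappa f(\tilde u)+\beta-\tilde h .$$
Here $\beta=\tilde\kappa\ell\tilde u\ge0$ if $\delta_\infty>0$. If $\delta_\infty=0$, then $\beta$ also contains the difference of the damping terms, and $\beta\ge-\kappa C_2\Delta$.

The history terms are $h(t)=\int_0^mK(t+T(v,m))\,dv$ and its analogue $\tilde h$, with travel times measured in $t$. Since $\tilde T\ge T/\theta$, we have $K(t+\tilde T)\le K((t+T)/\theta)$. Hence
$$\tilde h\le\theta^\alpha h\le\theta h. \tag{7.7}$$

We claim that, for $l$ close to $1$ and $n$ large,
$$(\theta\kappa-\tilde\kappa)\,|f(m)|+\beta\ge0. \tag{7.8}$$

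Suppose first that $\delta_\infty>0$. Then $\tilde\kappa/\kappa\le(\varepsilon/\tilde\varepsilon)^2\le1+3\Delta/\varepsilon_\infty$. By (7.6), this is at most $1+2\Theta(m)$ once $2c_1/(1-l)\ge3/\varepsilon_\infty$. Then $\theta\kappa\ge\tilde\kappa$, and (7.8) follows.

Suppose next that $\delta_\infty=0$. Then $m=l$ and $|f(l)|\ge(1-l)/3$. Since $\Theta(l)\to0$ by (7.3), we have $\theta-1\ge\Theta(l)/2$. By (7.6),
$$(\theta-1)|f(l)|\ge\frac{c_1\Delta}{6(1-l)}\ge C_2\Delta$$
for $l$ close to $1$. This proves (7.8).

**Step 4: comparison of the tails.** Let $w=m+(\tilde u-m)/\theta$. For $t\ge0$, the functions $u$, $\tilde u$ and $w$ take values in $[l,\infty)$. On this interval $f$ is convex and is minimal at $m$. Hence
$$f(\tilde u)-f(m)\ge\theta\big(f(w)-f(m)\big)\ge0 .$$
Since $\tilde\kappa\ge\kappa$, it follows that
$$\tilde\kappa f(\tilde u)\ge\theta\kappa f(w)+(\theta\kappa-\tilde\kappa)|f(m)| .$$
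Together with (7.7) and (7.8), this gives $w''+D_0w\ge\kappa f(w)-h$. Thus $d=w-u$ satisfies
$$d''+D_0d\ge V(t)d,\qquad d(0)=d'(0)=0,\qquad V=\kappa\int_0^1f'(u+sd)\,ds\ge\kappa f'(l).$$

If $\delta_\infty=0$, then $\kappa\to\infty$ and $f'(l)$ has a positive limit, so $V\ge1$. If $\delta_\infty>0$, then $\alpha\to1$, $\kappa$ is bounded, and $f'(l)\ge-3(1-l)$. So $V\ge-\frac18$ for $l$ close to $1$.

In either case Lemma 6 gives $d\ge0$. But
$$d(\infty)=\frac{\tilde b-m}\theta-(1-m)<0,$$
a contradiction. ∎

## 8. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Fix $\alpha_1$. There is $\eta>0$ such that no pair of waves as in Proposition 8 exists with
$$\alpha\ge\alpha_1,\qquad(1-\alpha)\delta<\eta,\qquad0\le\ell<\eta,\qquad\tilde\varepsilon\le\varepsilon,\qquad\Delta>0 .$$
Otherwise, letting $\eta\to0$ and taking a subsequence would contradict that proposition.

Taking $\ell=0$ shows that the non-empty set $\mathcal H$ is a single point $\varepsilon_*$. Its complement is the disjoint union of the open sets $\mathcal U$ and $\mathcal C$. Lemmas 4 and 5 and connectedness give
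$$\mathcal U=(0,\varepsilon_*),\qquad\mathcal C=(\varepsilon_*,\infty).$$
Since $\varepsilon=b^{\alpha-2}\tau^{-\alpha/2}$, this is the asserted classification. The joint openness in Lemma 3 makes $\varepsilon_*$ continuous in $a$. Proposition 7(1) gives $\delta=(12Q_\alpha+o(1))\varepsilon_*$, which is (1.2).

For monotonicity, fix $\phi_-$ and take nearby states $\phi_+<\tilde\phi_+$ in the range of the theorem. Their speeds satisfy $\tilde c<c$, because $\partial c/\partial\phi_+=\phi_-+2\phi_+<0$. Normalise both waves with the same $b=\phi_--\phi_+$. The second wave then has nonlinearity $f+\ell u$, where $\ell=(c-\tilde c)/b^2\in(0,\eta)$.

If $\tau_*(\phi_-,\tilde\phi_+)\ge\tau_*(\phi_-,\phi_+)$, then $\tilde\varepsilon\le\varepsilon$, which we have excluded. So $\tau_*$ is strictly decreasing in $\phi_+$ locally, and hence on the whole interval. ∎

*Proof of Corollary C.* We have $\varepsilon=(b/\phi_-)^{\alpha-2}s^{-\alpha/2}\le s^{-\alpha/2}$. By Lemma 4, every wave satisfies $\delta<9s^{-\alpha/2}$. For large $s$, all waves therefore lie in the range of Theorem A.

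In that range a wave exists exactly when $s=\tau_*(1,\phi_+/\phi_-)$. The function $\tau_*(1,\cdot)$ is continuous and strictly decreasing. By (1.2), it tends to $\infty$ as its argument tends to $-1$. This proves the first claim.

If $\alpha>\alpha_0$, the function $\tau_*(1,\cdot)$ is defined on all of $(-1,-\frac12)$. Take $s_0$ to be its infimum, which is positive by Lemma 5. ∎

## References

1. F. Achleitner, C. M. Cuesta, X. Diez-Izagirre, *Existence of undercompressive travelling waves of a non-local generalised Korteweg-de Vries-Burgers equation*, Electron. J. Differential Equations 2025, No. 45, 1–38; arXiv:2412.03209.
2. F. Achleitner, C. M. Cuesta, S. Hittmeir, *Travelling waves for a non-local Korteweg–de Vries–Burgers equation*, J. Differential Equations 257 (2014), 720–758.
3. C. M. Cuesta, F. Achleitner, *Addendum to "Travelling waves for a non-local Korteweg–de Vries–Burgers equation"*, arXiv:1604.05931.
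4. R. Gorenflo, F. Mainardi, *Fractional calculus: integral and differential equations of fractional order*, in: Fractals and Fractional Calculus in Continuum Mechanics, Springer, 1997, 223–276.
5. D. Jacobs, B. McKinney, M. Shearer, *Travelling wave solutions of the modified Korteweg–de Vries–Burgers equation*, J. Differential Equations 116 (1995), 448–467.
6. A. Kitamachi, H. Ishii, *Existence and uniqueness of asymptotic traveling waves in a time-fractional bistable reaction-diffusion equation*, arXiv:2611.13605.
7. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
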